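\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,mathrsfs,stmaryrd}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\MM}{\mathbb{M}^\alpha}
\newcommand{\EE}{\mathbb{E}^\alpha}
\newcommand{\Haus}{\mathscr{H}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\OTP}{\mathbf{OTP}}
\newcommand{\eps}{\varepsilon}

\title{Almost everywhere uniqueness of optimal transportation networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In dimension at least three, and for every choice of finitely many masses, we prove that the positions at which the branched transportation problem has several minimizers lie in an algebraic hypersurface. In the plane the same holds for almost every choice of the masses. Codimension one is optimal. The argument also shows that almost every finite subset of $\R^d$ has a unique Steiner minimal tree.
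\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Fix $d\geq2$ and $\alpha\in(0,1)$. Let $b$ be a compactly supported signed measure on $\R^d$ with total mass zero. A \emph{transport path} for $b$ is a compactly supported rectifiable $1$-current $T$ with $\partial T=b$. If $T$ is carried by the set $E$ with multiplicity $\theta$, its cost is the \emph{$\alpha$-mass}
\[
\MM(T)=\int_E|\theta|^\alpha\,d\Haus^1 .
\]
We write $\EE(b)$ for the least cost and $\OTP(b)$ for the set of transport paths which attain it.

The set $\OTP(b)$ may have several elements. Given a compact convex set $K$ and $C>0$, let $A_C$ be the space of boundaries supported in $K$ whose total variation and least cost are at most $C$, endowed with the flat norm. Caldini, Marchese and Steinbr\"uchel \cite{CMS} proved that $\OTP(b)$ is a singleton for a residual set of $b\in A_C$. This does not say how often uniqueness holds for boundaries with a given number of atoms. Those boundaries form a meager set, and the perturbations used in \cite{CMS} create new atoms.

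The purpose of this paper is to determine the size of the set where uniqueness fails when the atoms can only be moved. For $n\geq2$ we put
\[
\M_n:=\Big\{m\in(\R\setminus\{0\})^n:\sum_i m_i=0\Big\},\qquad
X:=\{x\in(\R^d)^n:x_i\neq x_j\text{ for }i\neq j\},
\]
we write $b_{m,x}:=\sum_im_i\delta_{x_i}$, and we define
\[
NU(m):=\{x\in X:\OTP(b_{m,x})\text{ has more than one element}\}.
\]
Our main result is as follows.

\begin{theorem}\label{t:main}
Let $\alpha\in(0,1)$ and $n\geq2$.
\begin{itemize}
\item[(i)] If $d\geq3$, then for every $m\in\M_n$ the set $NU(m)$ is contained in the zero set of a nonzero polynomial on $\R^{nd}$, whose degree is bounded in terms of $n$ and $d$ only.
\item[(ii)] If $d=2$, the same holds for every $m\in\M_n\setminus Z$, where $Z=Z(n,\alpha)$ is a closed Lebesgue null cone in the hyperplane $\{\sum_im_i=0\}$.
\item[(iii)] If $n\geq4$, then $\Haus^{nd-1}(NU(m))>0$ for every $d\geq2$ and every $m\in\M_n$.
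\end{itemize}
\end{theorem}

Thus, in the cases (i) and (ii), the minimizer is unique on an open set of positions of full measure, and for $n\geq4$ the dimension of $NU(m)$ is exactly $nd-1$. The proof also applies to the Steiner problem, which asks for a shortest connected set containing $x_1,\dots,x_n$.

\begin{theorem}\label{t:steiner}
Let $d\geq3$ and $n\geq4$. The set of $x\in X$ with more than one Steiner minimal tree lies in the zero set of a nonzero polynomial, and its Hausdorff dimension is exactly $nd-1$.
\end{theorem}

In the plane we obtain a unique continuation principle, valid for all positions.

\begin{theorem}\label{t:uc}
Let $d=2$, $m\in\M_n\setminus Z$ and $x\in X$. Two elements of $\OTP(b_{m,x})$ which agree in a neighbourhood of $\{x_1,\dots,x_n\}$ are equal.
\end{theorem}

Together with the approximation and stability lemmas of \cite{CMS}, Theorem \ref{t:main} gives back the main theorem of that paper. It also gives a version for irrigation from a fixed point, where no new source may be added.

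\begin{corollary}\label{c:baire}
Let $K\subset\R^d$ be compact and convex.
\begin{itemize}
\item[(i)] The set of $b\in A_C$ with a unique minimizer in $K$ is residual in $A_C$.
\item[(ii)] Assume that $K$ has nonempty interior, $\alpha>1-1/d$ and $o\in K$. The probability measures $\mu$ on $K$ such that $\mu-\delta_o$ has a unique minimizer in $K$ form a residual set for the weak topology.
\end{itemize}
\end{corollary}

\subsection{Previous results on uniqueness}
The discrete problem is due to Gilbert \cite{Gilbert}, who showed that a given topology carries at most one minimizer. The formulation with currents is due to Xia \cite{Xia}; see \cite{BCM} for the general theory and \cite{CDM} for the stability of minimizers. For branched transportation, the theorem of \cite{CMS} is the only generic uniqueness result known to us.

More is known for Steiner trees in the plane. Ivanov and Tuzhilin \cite{IT} proved uniqueness on an open dense set of configurations. Oblakov \cite{Oblakov} proved that two locally minimal planar trees which agree near the terminals are equal. Using this, Basok, Cherkashin, Rastegaev and Teplitskaya \cite{BCRT} showed that the ambiguous planar configurations have dimension $2n-1$. This answered, for $d=2$, the question of Edelsbrunner and Strelkova \cite{ES} whether ambiguous configurations have measure zero; see also \cite[Question 2.2]{Tep}. Theorem \ref{t:steiner} answers it in all the remaining dimensions.

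The analogue of Oblakov's theorem is listed as open for Steiner trees in dimension $d\geq3$ in \cite[Question 2.1]{Tep}. For branched transportation it is raised at the end of the introduction of \cite{CMS} and in \cite[Questions 3 and 4]{Ch}. Theorem \ref{t:uc} settles the planar question for minimizers and almost every choice of the masses. Our proof for $d\geq3$ needs no statement of this kind.

\subsection{Strategy of the proof}
Each minimizer has one of finitely many combinatorial types $\tau$, and the least cost $F_\tau(x)$ of a given type is a semialgebraic function of the positions. It therefore suffices to show that two different types cannot have the same cost on an open set, see Lemma \ref{l:reduction}. A reduction of this kind, with subanalytic sets, is used in \cite{BCRT}.

The gradient of $F_\tau$ is the list of the forces acting on the terminals. These vectors form closed polygons in $\R^d$, in which each edge of $\tau$ prescribes the length of one side or diagonal. This dual description underlies the generalized Maxwell formula of \cite{IT2}. As $x$ varies, the gradient fills an open subset of the space of such polygons, see Lemma \ref{l:open}.

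If $d\geq3$, a polygon can be bent along a diagonal; these are the deformations studied by Kapovich and Millson \cite{KM}. The main point is that, among all sides and diagonals, only those prescribed by $\tau$ keep a constant length, see Lemma \ref{l:rigid}. Hence the germ of $F_\tau$ at a single point determines $\tau$.

In the plane no bending is possible, and we recover $\tau$ from the way in which the forces depend on the masses, see Lemma \ref{l:binary}. Finally, if $NU(m)$ were smaller than a hypersurface, the least cost would be a convex function of $x$. We rule this out in Section \ref{s:sharp}.

\begin{remark}
We have not been able to remove the set $Z$ when $d=2$. As constructed below, it contains all the mass vectors with two equal entries if $n\geq3$. Whether the conclusions of Theorem \ref{t:main}(ii) and Theorem \ref{t:uc} hold for every $m\in Z$ remains open.
\end{remark}

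\section{Preliminaries}
We write $N:=\{1,\dots,n\}$. For a family $(a_i)_{i\in N}$ of numbers or vectors and $S\subset N$, we put $a(S):=\sum_{i\in S}a_i$. By the Tarski--Seidenberg theorem, a set defined by a first order formula built from polynomial inequalities is semialgebraic: it is described by finitely many polynomial sign conditions, see \cite[Chapter 2]{BCR}.

\begin{definition}[Types]
A \emph{type} is a finite forest $\tau$ without isolated vertices, whose vertex set contains $N$ and whose other vertices have degree at least three. The elements of $N$ are the \emph{terminals} and the other vertices are the \emph{branch vertices}. We identify types which are isomorphic by a map fixing $N$.

A \emph{component} of $\tau$ is the set of terminals of a connected component of the forest. For an edge $e=vv'$, let $A(v,e)$ be the set of terminals which remain connected to $v'$ when $e$ is deleted. The sets $A(v,e)$ and $A(v',e)$ are the \emph{sides} of $e$. A \emph{weighted type} is a type with a weight $w_e>0$ on each edge.
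\end{definition}

A type has at most $n-2$ branch vertices, so there are finitely many types. Every leaf is a terminal, so the two sides of an edge are nonempty, and they partition a component. By the splits-equivalence theorem \cite[Theorem 3.1.4]{SS}, a type is determined by its components and by the sides of its edges.

\begin{definition}[Placements]
A \emph{placement} of a weighted type $\tau$ at $x\in(\R^d)^n$ assigns a point $y_v\in\R^d$ to each vertex, with $y_i=x_i$ for $i\in N$. We set
\[
L(y):=\sum_{e=vv'}w_e|y_{v'}-y_v|,\qquad F_\tau(x):=\min_yL(y).
\]
A placement is \emph{regular} if:
\begin{itemize}
\item[(a)] every edge $e=vv'$ has length $\ell_e:=|y_{v'}-y_v|>0$;
\item[(b)] at each vertex $v$ the unit vectors $u(v,e):=(y_{v'}-y_v)/\ell_e$ are distinct;
\item[(c)] $\sum_{e\ni v}w_eu(v,e)=0$ at each branch vertex $v$.
\end{itemize}
We denote by $\Omega_\tau$ the set of $x\in X$ at which $\tau$ has a regular placement.
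\end{definition}

The function $F_\tau$ is convex, positively $1$-homogeneous, and semialgebraic jointly in $x$ and in the weights.

Given $m\in\M_n$, we call a type \emph{admissible} if $m(C)=0$ for every component $C$ and $m(A)\neq0$ for every side $A$. We then use the weights $w_e:=|m(A(v,e))|^\alpha$, which do not depend on the endpoint $v$. Each placement defines the current
\[
T_y:=\sum_{e=vv'}m(A(v,e))\,\llbracket y_v,y_{v'}\rrbracket .
\]
It satisfies $\partial T_y=b_{m,x}$ and, by the subadditivity of $t\mapsto t^\alpha$, also $\MM(T_y)\leq L(y)$.

We use two known facts on minimizers with finite atomic boundary.
\begin{itemize}
\item They exist, they are polyhedral, and their support contains no loop. See \cite{Xia}, \cite[Propositions 7.4 and 7.8]{BCM}, and the first part of the proof of \cite[Lemma 3.2]{CMS}, which does not use that the masses are integers.
\item If $d=2$, at most three segments meet at any point outside the support of the boundary \cite[Theorem 2]{CP}.
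\end{itemize}

\begin{lemma}\label{l:structure}
Let $m\in\M_n$, $x\in X$ and $T\in\OTP(b_{m,x})$. Then $T=T_y$, where $y$ is a regular placement which embeds an admissible type $\tau$ in $\R^d$, and $\MM(T)=F_\tau(x)$. If $d=2$, all the branch vertices of $\tau$ have degree three. Moreover
\begin{equation}\label{e:min}
F(x):=\EE(b_{m,x})=\min_{\tau\text{ admissible}}F_\tau(x)\qquad\text{for every }x\in(\R^d)^n .
\end{equation}
\end{lemma}

\begin{proof}
The support of $T$ is a finite forest of segments, and each of its leaves is one of the $x_i$. If exactly two segments meet at a point different from the $x_i$, they carry the same flow, so they are collinear by minimality. Taking as vertices the $x_i$ and the points where at least three segments meet, we obtain a type $\tau$ and an embedded placement $y$.

The condition $\partial T=b_{m,x}$ forces each component to have mass zero and the flow along each edge to be $m(A(v,e))$. So $\tau$ is admissible, $T=T_y$ and $\MM(T)=L(y)$. Every other placement gives a competitor. Hence $y$ minimizes $L$, which yields (c).

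This proves \eqref{e:min} on $X$. Both sides are continuous: adding segments shows that $|F(x)-F(x')|\leq\sum_i|m_i|^\alpha|x_i-x_i'|$. Hence \eqref{e:min} holds everywhere.
\end{proof}

\section{Types with the same cost: preliminary reductions}
\subsection{Forces}
The \emph{forces} of a regular placement are the vectors
\[
f_i:=-\sum_{e\ni i}w_eu(i,e),\qquad i\in N .
\]
We sum these identities and (c) over the vertices of a component $C$, or over the vertices on one side of an edge. The interior edges cancel, and we find
\begin{equation}\label{e:forces}
f(C)=0,\qquad f(A(v,e))=w_eu(v,e).
\end{equation}
Thus $f$ belongs to the set
\[
M_\tau:=\left\{f\in(\R^d)^n:\
\begin{array}{l}
f(C)=0\text{ for each component }C,\\
|f(A)|=w_e\text{ for each side }A\text{ of each edge }e
\end{array}\right\}.
\]
We call $f\in M_\tau$ \emph{regular} if at each vertex $v$ the unit vectors $f(A(v,e))/w_e$ are distinct. The forces of a regular placement are regular.

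The uniqueness statement in the next lemma is essentially Gilbert's \cite{Gilbert}.

\begin{lemma}\label{l:analytic}
The set $\Omega_\tau$ is open. For $x\in\Omega_\tau$ the regular placement is unique, it minimizes $L$, and it depends analytically on $x$. Its forces satisfy $f=\nabla F_\tau(x)$.
\end{lemma}

\begin{proof}
Regard $L$ as a convex function of the positions of the branch vertices. Near a regular placement it is analytic, and (c) says that its gradient vanishes. Its Hessian is the quadratic form
\[
\xi\mapsto\sum_{e=vv'}\frac{w_e}{\ell_e}\,|\pi_e(\xi_{v'}-\xi_v)|^2 ,
\]
where $\xi_i=0$ for $i\in N$ and $\pi_e$ is the orthogonal projection onto $u(v,e)^\perp$.

Suppose that this form vanishes at some $\xi\neq0$. The vertices with $\xi_v\neq0$ span a forest, so one of them, say $v$, has at most one neighbour among them. Then $u(v,e)$ is parallel to $\xi_v$ for all the edges at $v$ except at most one, and by (c) for that one too. This contradicts (b), since $v$ has degree at least three.

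So the Hessian is positive definite, and the placement is the unique minimizer of $L$. Openness and analyticity follow from the implicit function theorem. By (c), $\nabla F_\tau$ is the partial gradient of $L$ with respect to $x$, which is $f$.
\end{proof}

\begin{lemma}\label{l:open}
The map $\nabla F_\tau:\Omega_\tau\to M_\tau$ is open.
\end{lemma}

\begin{proof}
Let $y$ be the regular placement at $x\in\Omega_\tau$, with forces $f$. For $\tilde f\in M_\tau$ close to $f$, define the unit vectors $\tilde u(v,e):=\tilde f(A(v,e))/w_e$. The two endpoints of an edge give opposite vectors.

Keep one vertex of each connected component where it is, and lay out the edges with the old lengths $\ell_e$ and the new directions $\tilde u(v,e)$. This is possible because $\tau$ is a forest. We obtain a placement $\tilde y$ at a point $\tilde x$, and $\tilde y\to y$ as $\tilde f\to f$. So $\tilde x\in X$ and (a), (b) hold.

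At a vertex $v$ the sets $A(v,e)$ partition the corresponding component, with $v$ removed if it is a terminal. Hence $\sum_{e\ni v}w_e\tilde u(v,e)$ equals $0$ at a branch vertex and $-\tilde f_v$ at a terminal. Thus $\tilde y$ is regular and $\nabla F_\tau(\tilde x)=\tilde f$.
\end{proof}

\subsection{Reduction to ties on open sets}
We say that two weighted types $\tau$ and $\tau'$ are \emph{tied} if $F_\tau=F_{\tau'}$ on a nonempty open subset of $\Omega_\tau\cap\Omega_{\tau'}$.

\begin{lemma}\label{l:reduction}
Consider a family of distinct types, each with given weights, no two of which are tied. There is a nonzero polynomial, of degree bounded in terms of $n$ and $d$, which vanishes on
\[
\Sigma_{\tau,\tau'}:=\{x\in\Omega_\tau\cap\Omega_{\tau'}:F_\tau(x)=F_{\tau'}(x)\}
\]
for all $\tau\neq\tau'$ in the family.
\end{lemma}

\begin{proof}
Fix $\tau\neq\tau'$ and regard their weights $w,w'$ as variables. The condition $x\in\Sigma_{\tau,\tau'}$ is semialgebraic in $(x,w,w')$. It is therefore described by the signs of finitely many polynomials $P_j(x,w,w')$, which depend only on $d$ and on the two forests.

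Now fix the weights, and let $P$ be the product of those $P_j(\cdot,w,w')$ which are not identically zero. Near a point where $P\neq0$ all the signs are constant. Since $\Sigma_{\tau,\tau'}$ has empty interior, it contains no such point. It remains to multiply the polynomials $P$ over the finitely many pairs.
\end{proof}

\section{Types with the same cost: the bending argument}
In this section $d\geq3$ and the weights are arbitrary. We prove the following.

\begin{proposition}\label{p:space}
If $d\geq3$ and the weighted types $\tau,\tau'$ are tied, then $\tau=\tau'$.
\end{proposition}

The dimension enters only through the next observation.

\begin{lemma}\label{l:rotation}
Let $g\in\R^d$, possibly zero, and let $a,a'\notin\R g$. Let $R$ range over the rotations fixing $g$ in a neighbourhood of the identity. Then the vectors $Ra$ are not contained in an affine line, and $|Ra+a'|$ is not constant.
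\end{lemma}

\begin{proof}
The orthogonal projections $\bar a,\bar a'$ of $a,a'$ onto $g^\perp$ are nonzero. Since $\dim g^\perp\geq2$, they lie in a $2$-plane contained in $g^\perp$. Let $R_t$ be the rotation of angle $t$ in that plane. Then $R_ta$ describes a circle, and $\langle R_ta,a'\rangle$ differs by a constant from $|\bar a||\bar a'|\cos(t-t_0)$ for some $t_0$.
\end{proof}

\subsection{Deformations of the forces}
Let $v$ be a vertex of $\tau$ and let $C$ be the corresponding component. The \emph{branches} at $v$ are the sets $A(v,e)$ for $e\ni v$, together with $\{v\}$ if $v$ is a terminal. They partition $C$. A \emph{cluster} is a nonempty union of branches at one vertex. We use two deformations of a point $f\in M_\tau$.
\begin{itemize}
\item \emph{Bending} a cluster $A$ at $v$. Choose a rotation $R$ fixing $f(A)$, and replace $f_i$ by $Rf_i$ for all $i\in A$.
\item \emph{Turning} a branch $B=A(v,e)$ at a terminal $v$. Choose any rotation $R$, replace $f_i$ by $Rf_i$ for all $i\in B$, and adjust $f_v$ so that $f(C)=0$.
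\end{itemize}
Both deformations keep $f$ in $M_\tau$. Indeed, $f(C)$ remains zero. Moreover, for each edge connected to $v$, the side facing away from $v$ is contained in a single branch $A(v,e)$. The force of that side is thus either rotated or left unchanged.

\begin{lemma}\label{l:general}
Let $W$ be a nonempty open subset of $M_\tau$ made of regular points. Then $W$ has a nonempty open subset on which the following holds: at each vertex with at least three branches, $f(B_1)$ and $f(B_2)$ are linearly independent for any two distinct branches $B_1,B_2$.
\end{lemma}

\begin{proof}
Independence is an open condition, so we may treat one pair at a time. Suppose that $f(B_1)$ and $f(B_2)$ are dependent, for two branches at $v$. We make them independent by an arbitrarily small deformation.

Let $v$ be a branch vertex. By regularity the two vectors have opposite directions, and the force of a third branch $B_3$ is not parallel to them. Hence $f(B_2)\notin\R f(B_2\cup B_3)$. Bending $B_2\cup B_3$ fixes $f(B_1)\neq0$ and, by Lemma \ref{l:rotation}, moves $f(B_2)$ off the line $\R f(B_1)$.

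Let $v$ be a terminal. We may assume $B_1\neq\{v\}$, so that $f(B_1)\neq0$. If $B_2\neq\{v\}$ we turn $B_2$, and otherwise we turn a third branch. In both cases $f(B_1)$ is fixed, while $f(B_2)$ moves on a sphere of positive radius and so leaves $\R f(B_1)$.
\end{proof}

\subsection{Sums of forces with constant length}
\begin{lemma}\label{l:rigid}
Let $W$ be a nonempty open subset of $M_\tau$ made of regular points, and let $S\subset N$.
\begin{itemize}
\item[(i)] If $S$ is a nonempty proper subset of a component $C$ and $|f(S)|$ is constant on $W$, then $S$ is a side of an edge.
\item[(ii)] If $f(S)=0$ on $W$, then $S$ is a union of components.
\end{itemize}
\end{lemma}

\begin{proof}
We shrink $W$ as in Lemma \ref{l:general}, and we prove (i) in three steps. Call a subset of $C$ \emph{mixed} if it meets both $S$ and $C\setminus S$.

\emph{Step 1: a mixed cluster $A$ which is minimal for inclusion has the form $B_1\cup B_2$, where $B_1\subset S$ and $B_2\subset C\setminus S$ are branches at the same vertex.}

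We can write $A$ as a union of at least two branches at one vertex. Indeed, if $A$ is a single branch $A(v,e)$, then it is the union of the branches other than $A(v',e)$ at the other endpoint $v'$ of $e$. There are at least two of these, because $A$ is not a singleton. By minimality none of the branches forming $A$ is mixed. So one of them lies in $S$ and another one in $C\setminus S$. Their union is a mixed cluster, and hence it equals $A$.

\emph{Step 2: if $A\neq C$ is a mixed cluster, then $f(A\cap S)\notin\R f(A)$ for some $f\in W$.}

Take a minimal mixed cluster $B_1\cup B_2\subset A$ as in Step 1. Its vertex has at least three branches, since $A\neq C$. So $f(B_1)$ and $f(B_2)$ are independent, and $f(B_1)\notin\R f(B_1\cup B_2)$. Bending $B_1\cup B_2$ leaves $f(A)$ unchanged and adds $Rf(B_1)-f(B_1)$ to $f(A\cap S)$. By Lemma \ref{l:rotation}, the latter vector cannot stay in $\R f(A)$.

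\emph{Step 3: conclusion.} The cluster $C$ is mixed, so there is a minimal mixed cluster $A=B_1\cup B_2$. Let $v$ be its vertex.

Suppose that $A':=C\setminus A$ is mixed. It is then a cluster at $v$, and $v$ has at least three branches. By Step 2 there is $f\in W$ with
\[
a':=f(A'\cap S)\notin\R f(A')=\R f(A).
\]
Also $a:=f(B_1)\notin\R f(A)$. Bending $A$ changes $f(S)$ into $Ra+a'$, whose length is not constant by Lemma \ref{l:rotation}. This is a contradiction.

Hence $A'$ is not mixed, which means that $S=B_1$ or $C\setminus S=B_2$. It follows that $S$ is a side, unless $v$ is a terminal of degree at least two and $S$ or $C\setminus S$ equals $\{v\}$. In this last case $|f(S)|=|f_v|$. Take a branch $B\neq\{v\}$ at $v$. Since $f(B)$ and $f_v$ are independent, the vectors $a:=f(B)$ and $a':=-f_v-f(B)$ are nonzero. Turning $B$ changes $|f_v|$ into $|Ra+a'|$, which is not constant by Lemma \ref{l:rotation} with $g=0$. So this case does not occur, and (i) is proved.

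To prove (ii), suppose that $S\cap C$ is a nonempty proper subset of a component $C$. The vector $f(S\cap C)$ cannot vanish identically on $W$: otherwise $S\cap C$ would be a side by (i), and the force of a side is nonzero. Choose $f\in W$ with $f(S\cap C)\neq0$. Rotating all the $f_i$ with $i\in C$ keeps $f$ in $M_\tau$ and changes $f(S)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:space}]
Let $F_\tau=F_{\tau'}$ on a nonempty open set $U\subset\Omega_\tau\cap\Omega_{\tau'}$. By Lemma \ref{l:open}, the set $W:=\nabla F_\tau(U)=\nabla F_{\tau'}(U)$ is open both in $M_\tau$ and in $M_{\tau'}$. Its points are regular for both types.

By Lemma \ref{l:rigid}(ii), each component of one type is a union of components of the other, so the components are the same. By Lemma \ref{l:rigid}(i), each side of one type is a side of the other. Therefore $\tau=\tau'$.
\end{proof}

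\section{Types with the same cost: the planar case}
In this section $d=2$ and we identify $\R^2$ with $\C$. We call a type \emph{trivalent} if all its branch vertices have degree three.

\subsection{Binary trees}
Let $t\in\R\setminus\{0,1\}$. The numbers $1$, $|t|^\alpha$ and $|1-t|^\alpha$ satisfy the strict triangle inequalities. So there is a unique $\rho(t)$ in the open upper half-plane with
\[
|\rho(t)|=|t|^\alpha,\qquad|1-\rho(t)|=|1-t|^\alpha .
\]
The function $\phi(t):=\arg\rho(t)\in(0,\pi)$ is analytic. The triangle with vertices $0,1,\rho(t)$ has angle $\phi(t)$ at $0$ and angle $\phi(1-t)$ at $1$.

A \emph{binary tree} is a connected trivalent type whose terminals are all leaves. Let $\sigma$ be a binary tree with $k\geq2$ terminals. A \emph{chamber} is a connected component of the set of $\mu\in\M_k$ such that $\mu(S)\neq0$ for all nonempty proper subsets $S$ of terminals. For such $\mu$, we write $M_\sigma(\mu)$ for the set $M_\sigma$ with the weights given by $\mu$.

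If $B,B'$ are two branches at a branch vertex and $f\in M_\sigma(\mu)$, then
\begin{equation}\label{e:ratio}
\frac{f(B)}{f(B\cup B')}\in\big\{\rho(t),\overline{\rho(t)}\big\},\qquad\text{where }t=\frac{\mu(B)}{\mu(B\cup B')}.
\end{equation}
The alternative corresponds to the two orientations of the triangle of forces at that vertex. A choice $\eps$ of an orientation at each branch vertex determines $f$ up to a rotation. Hence $M_\sigma(\mu)$ is the union of the finitely many circles $\{\zeta c^{\sigma,\eps}(\mu):|\zeta|=1\}$. We normalize $c^{\sigma,\eps}(\mu)$ by asking that its first entry be positive. It is then an analytic function of $\mu$ on each chamber.

\begin{lemma}\label{l:binary}
For each $k\geq2$ there is a closed null cone $Z_k\subset\{\mu\in\R^k:\sum_i\mu_i=0\}$, containing the complement of the chambers, such that $M_\sigma(\mu)\cap M_{\sigma'}(\mu)=\emptyset$ whenever $\mu\notin Z_k$ and $\sigma\neq\sigma'$ are binary trees with $k$ terminals.
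\end{lemma}

\begin{proof}
In each chamber the set $\{c^{\sigma,\eps}=c^{\sigma',\eps'}\}$ is a relatively closed cone. By analyticity, it is either null or the whole chamber. It thus suffices to prove the following claim: \emph{if $f:=c^{\sigma,\eps}(\mu)$ is proportional to $c^{\sigma',\eps'}(\mu)$ for all $\mu$ in a nonempty open subset of a chamber, then $\sigma=\sigma'$.}

We argue by induction on $k$. For $k\leq3$ there is only one binary tree. For $k\geq4$, choose two leaves $i,j$ with a common neighbour in $\sigma'$. Suppose that they have a common neighbour in $\sigma$ as well. We delete them from both trees and regard the neighbour as a leaf, with mass $\mu_i+\mu_j$ and force $f_i+f_j$. The inductive hypothesis applies to the smaller trees and gives $\sigma=\sigma'$.

It remains to exclude that the path from $i$ to $j$ in $\sigma$ passes through $r\geq2$ branch vertices $v_1,\dots,v_r$. Let $B_h$ be the branch at $v_h$ which contains neither $i$ nor $j$. For $0\leq h\leq r$ put
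\[
S_h:=\{i\}\cup B_1\cup\dots\cup B_h,\qquad s_h:=\mu(S_h).
\]
The set $S_r$ consists of all the terminals except $j$, and $s_0,\dots,s_r$ are linearly independent functions of $\mu$. Below, the signs $\pm$ are determined by $\eps,\eps'$ and do not depend on $\mu$.

We first compute the argument of $f(S_0)/f(S_r)$ with \eqref{e:ratio}, once along the path in $\sigma$ and once at the common neighbour of $i$ and $j$ in $\sigma'$. We obtain
\[
\sum_{h=1}^r\pm\phi(s_{h-1}/s_h)\equiv\pm\phi(s_0/s_r)\pmod{2\pi}.
\]
Since $r\geq2$, only the term $h=1$ depends on both $s_0$ and $s_1$. Hence
\begin{equation}\label{e:mixed1}
\partial_{s_0}\partial_{s_1}\,\phi(s_0/s_1)=0 .
\end{equation}

Next put $\beta_h:=\mu(B_h)$. By \eqref{e:ratio} at $v_1$ and $v_2$, the arguments of $f(B_1)/f(S_1)$ and of $-f(B_2)/f(S_1)$ are $\pm\phi(\beta_1/s_1)$ and $\pm\phi(-\beta_2/s_1)$. Computed in $\sigma'$, the ratio $f(B_1)/f(B_2)$ depends only on the masses of the terminals other than $i$ and $j$. Transferring mass from $j$ to $i$ changes $s_1$ and keeps those masses fixed. So
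\[
\pm\phi(\beta_1/s_1)\pm\phi(-\beta_2/s_1)
\]
does not depend on $s_1$. As $s_1,\beta_1,\beta_2$ are independent variables, we get
\begin{equation}\label{e:mixed2}
\partial_{\beta_1}\partial_{s_1}\,\phi(\beta_1/s_1)=0 .
\end{equation}

For $t=a/b$ we have $\partial_a\partial_b\,\phi(a/b)=-b^{-2}(t\phi'(t))'$. If this vanishes on an open interval, then $\phi$ is an affine function of $\log|t|$ there. By analyticity, the same holds on the whole interval $(-\infty,0)$, $(0,1)$ or $(1,\infty)$ which contains it. On each of these intervals $\log|t|$ is unbounded while $\phi$ is bounded, so $\phi$ is constant.

Now $\beta_1/s_1=1-s_0/s_1$. Thus \eqref{e:mixed1} and \eqref{e:mixed2} show that both $\phi(t)$ and $\phi(1-t)$ are constant for $t$ in an open interval. These two angles determine $\rho(t)$, which contradicts $|\rho(t)|=|t|^\alpha$.
\end{proof}

\subsection{General types}
We define $Z$ as the set of $m\in\R^n$ with $m(N)=0$ for which one of the following holds:
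\begin{itemize}
\item[(Z1)] $|m(S)|=|m(S')|$ for some $S,S'\subset N$ with $S'\notin\{S,N\setminus S\}$;
\item[(Z2)] $(m(P_1),\dots,m(P_k))\in Z_k$ for some ordered partition of $N$ into $k\geq2$ nonempty sets.
\end{itemize}
Condition (Z1) describes finitely many proper subspaces. Condition (Z2) describes preimages of the sets $Z_k$ under surjective linear maps. So $Z$ is a closed null cone. For $m\notin Z$, every admissible type is connected, by (Z1) with $S'=\emptyset$.

Let $m\notin Z$ and let $\tau$ be admissible and trivalent. Cutting $\tau$ at the terminals splits it into binary trees, which we call its \emph{pieces}. Let $N_\sigma\subset N$ be the set of leaves of the piece $\sigma$. Two pieces share at most one terminal, so the sets $N_\sigma$ are distinct.

For $i\in N_\sigma$, let $P^\sigma_i$ be the set of terminals which can be joined to $i$ without using the edges of $\sigma$, including $i$ itself. These sets partition $N$, and they depend only on $N_\sigma$ and on the family of the leaf sets of all the pieces. The weights of $\sigma$ are those given by the masses $\mu_i^\sigma:=m(P_i^\sigma)$. A regular placement of $\tau$ restricts to a regular placement of $\sigma$, whose forces we denote by $f^\sigma\in M_\sigma(\mu^\sigma)$.

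\begin{lemma}\label{l:pieces}
Let $m\notin Z$ and let $\tau,\tau'$ be admissible and trivalent. Suppose that there is a bijection $\sigma\mapsto\sigma'$ between their pieces such that $N_\sigma=N_{\sigma'}$, and such that some element of $M_\sigma(\mu^\sigma)$ is a complex multiple of an element of $M_{\sigma'}(\mu^{\sigma'})$. Then $\tau=\tau'$.
\end{lemma}

\begin{proof}
The leaf sets of the pieces are the same, so $\mu^\sigma=\mu^{\sigma'}$. The entries of the two proportional vectors therefore have the same moduli $|\mu_i^\sigma|^\alpha$, and the factor is a rotation. Hence $M_\sigma(\mu^\sigma)$ meets $M_{\sigma'}(\mu^\sigma)$. Since (Z2) fails, Lemma \ref{l:binary} gives $\sigma=\sigma'$ for every piece.
\end{proof}

\begin{proposition}\label{p:plane}
Let $d=2$ and $m\notin Z$. If two admissible trivalent types $\tau,\tau'$ are tied, then $\tau=\tau'$.
\end{proposition}

\begin{proof}
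Let $F_\tau=F_{\tau'}$ on a ball $U\subset\Omega_\tau\cap\Omega_{\tau'}$. The orientations of the triangles of forces are constant on $U$. So for each piece $\sigma$ of $\tau$ there is a fixed $c^\sigma\in M_\sigma(\mu^\sigma)$ such that $f^\sigma$ is a rotation of $c^\sigma$ at every $x\in U$. By (c) and the definition of the forces,
\[
\sum_{i\in N_\sigma}\overline{f_i^\sigma}\,x_i=\sum_{e=vv'\in\sigma}w_e\,\overline{u(v,e)}\,(y_{v'}-y_v)=\sum_{e\in\sigma}w_e\ell_e .
\]
We obtain the following form of the classical formula of Maxwell, see \cite{GP}:
\[
F_\tau=\sum_\sigma|\lambda_\sigma|\quad\text{on }U,\qquad\text{where }\lambda_\sigma(x):=\sum_{i\in N_\sigma}\overline{c_i^\sigma}\,x_i .
\]
The same holds for $\tau'$, so $\sum_\sigma|\lambda_\sigma|=\sum_{\sigma'}|\lambda_{\sigma'}|$ on $U$.

Both sums are continuous on $\C^n$, and real analytic outside a finite union of complex hyperplanes. The complement of this union is connected and dense, so the sums agree everywhere. A sum of convex functions is differentiable at a point if and only if each term is. Hence the hyperplanes $\ker\lambda_\sigma$ and the hyperplanes $\ker\lambda_{\sigma'}$ have the same union, and so they are the same hyperplanes.

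The form $\lambda_\sigma$ involves exactly the variables indexed by $N_\sigma$. We thus obtain a bijection as in Lemma \ref{l:pieces}, and $\tau=\tau'$.
\end{proof}

\section{Optimality of the dimension bound}\label{s:sharp}
Here $d\geq2$, $m\in\M_n$ is arbitrary, and $F$ is the function in \eqref{e:min}.

\begin{lemma}\label{l:convex}
If $\Haus^{nd-1}(NU(m))=0$, then $F$ is convex on $(\R^d)^n$.
\end{lemma}

\begin{proof}
Let $x\in X\setminus NU(m)$. We first show that $F$ is differentiable at $x$ along every line. Let $T$ be the minimizer, and let $\nu$ be the measure $|\theta|^\alpha\Haus^1$ on its support.

Take any admissible $\tau$ with $F_\tau(x)=F(x)$, and an optimal placement $y$, not necessarily regular. Then $T_y=T$. By subadditivity, the sum over the edges of $w_e\Haus^1$ restricted to $[y_v,y_{v'}]$ is at least $\nu$. The two measures have the same total mass, so they are equal.

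Given $\xi\in(\R^d)^n$, move all the vertices located at $x_i$ by $t\xi_i$, for each $i$, and keep the others fixed. The cost $L$ is differentiable at $t=0$, with derivative $\langle f,\xi\rangle$, where $-f_i$ is the weighted sum of the directions of the nondegenerate segments issuing from $x_i$. A segment passing through $x_i$ would contribute two opposite terms to this sum. Hence $f$ depends only on $\nu$. We get
\[
F_\tau(x+t\xi)\leq F_\tau(x)+t\langle f,\xi\rangle+o(t)\qquad\text{for }t\text{ of either sign}.
\]
Since $F_\tau$ is convex, its derivative at $x$ in the direction $\xi$ exists and equals $\langle f,\xi\rangle$. This value is the same for all the types attaining the minimum at $x$, so it is also the derivative of $F$.

The union of $NU(m)$ and the complement of $X$ is $\Haus^{nd-1}$-null. Therefore, for each direction, almost every line in that direction avoids it. On such a line $F$ is differentiable. By semialgebraicity, the line splits into finitely many intervals on each of which $F$ equals one of the convex functions $F_\tau$. So $F$ is convex on the line. By continuity it is convex on every line.
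\end{proof}

For the next lemma we use a theorem of Schoenberg \cite{Sch}: a finite subset of $\R$ with the distance $|s-t|^\alpha$ is isometric to an affinely independent subset of a Euclidean space. The idea of comparing this simplex with a planar polygon of forces comes from \cite{CP}.

\begin{lemma}\label{l:nonconvex}
If $n\geq4$, then $F$ is not convex.
\end{lemma}

\begin{proof}
After relabelling we have $m_1m_2>0$. We may also assume $m_1+m_2+m_3\neq0$. Indeed, if $m_k=-(m_1+m_2)$ for all $k\geq3$, then $m(N)=(3-n)(m_1+m_2)\neq0$. Restricting $F$ to the subspace $x_4=\dots=x_n$, we reduce to $n=4$.

Put $(s_0,s_1,s_2,s_3):=(0,\,m_2,\,m_1+m_2,\,m_1+m_2+m_3)$. These numbers are distinct, except that possibly $s_1=s_3$. Take points $Q_h$ with $|Q_h-Q_l|=|s_h-s_l|^\alpha$. The triangles $Q_0Q_1Q_2$ and $Q_0Q_3Q_2$ are nondegenerate, and either they coincide or they lie in different planes.

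Unfold them into a plane of $\R^d$, on opposite sides of their common edge, and call the new vertices $P_0,\dots,P_3$. Then $|P_3-P_1|>|Q_3-Q_1|$. The vectors
\[
f_2:=P_1-P_0,\qquad f_1:=P_2-P_1,\qquad f_3:=P_3-P_2,\qquad f_4:=P_0-P_3
\]
have sum zero and satisfy
\begin{equation}\label{e:unfold}
|f_i|=|m_i|^\alpha,\qquad|f_1+f_2|=|m_1+m_2|^\alpha,\qquad|f_1+f_3|>|m_1+m_3|^\alpha .
\end{equation}
Put $z:=f_1+f_2$ and $x^\eps:=(z+\eps f_1,\,z+\eps f_2,\,f_3,\,f_4)$.

At $\eps=0$ the boundary has three atoms, which are not collinear. Every minimizer joins them to one point, which minimizes a strictly convex weighted sum of distances. The origin is a critical point of this sum. So the unique minimizer is the tripod $Y$ with centre $0$ and ends $z,f_3,f_4$.

For $j=2,3,4$, let $G_j$ be the least cost of the binary tree in which $1$ and $j$ have a common neighbour. Its middle edge has weight $|m_1+m_j|^\alpha$, which we allow to be zero. Every minimizer is given by a possibly degenerate placement of one of these three trees, so $F=\min\{G_2,G_3,G_4\}$.

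We claim that $G_3(x^0)>F(x^0)$. Otherwise an optimal placement defines the current $Y$, and its cost is $\MM(Y)$. Let $p$ be the position of the vertex adjacent to $1,3$, and $q$ that of the vertex adjacent to $2,4$. By strict subadditivity, the segments $[z,p]$, $[f_3,p]$, $[z,q]$, $[f_4,q]$ do not overlap, and so they lie in the support of $Y$. This support contains neither $[f_3,z]$ nor $[f_4,z]$, so $p\neq z$ and $q\neq z$. But then $[z,p]$ and $[z,q]$ overlap near the leaf $z$, a contradiction. In the same way $G_4(x^0)>F(x^0)$.

Hence $F=G_2$ near $x^0$. For small $\eps>0$, putting the two branch vertices at $z$ and $0$ gives a regular placement at $x^\eps$ with forces $f$. So $\nabla F(x^\eps)=f$ by Lemma \ref{l:analytic}.

If $F$ were convex, its homogeneity would give $\langle f,x\rangle\leq F(x)$ for all $x$. Choosing $x=(u,0,u,0)$ for a suitable unit vector $u$, we would get $|f_1+f_3|\leq|m_1+m_3|^\alpha$. This contradicts \eqref{e:unfold}.
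\end{proof}

\section{Proofs of the main results}
\begin{proof}[Proof of Theorem \ref{t:main}]
Let $x\in NU(m)$. By Lemma \ref{l:structure}, two different minimizers are given by regular placements of admissible types $\tau,\tau'$, which are trivalent if $d=2$. By Lemma \ref{l:analytic} we have $\tau\neq\tau'$, and $x\in\Sigma_{\tau,\tau'}$.

If $d\geq3$, no two admissible types are tied, by Proposition \ref{p:space}. If $d=2$ and $m\notin Z$, no two admissible trivalent types are tied, by Proposition \ref{p:plane}. Lemma \ref{l:reduction} now gives (i) and (ii). Statement (iii) follows from Lemmas \ref{l:convex} and \ref{l:nonconvex}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:steiner}]
A Steiner minimal tree is a finite tree of segments whose non-terminal vertices have degree three, with angles $2\pi/3$, see \cite{GP}. It is thus a regular placement of a connected type with unit weights. Conversely, the image of any placement of a connected type is a competitor of length at most $L(y)$. So the Steiner length is $F=\min_\tau F_\tau$, the minimum being over the connected types with unit weights. As above, Lemma \ref{l:analytic}, Proposition \ref{p:space} and Lemma \ref{l:reduction} give the polynomial.

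The proof of Lemma \ref{l:convex} applies with $\nu$ equal to the length measure on the unique minimal tree. So for the lower bound it suffices to show that $F$ is not convex. Place the terminals at the four corners of a rectangle with sides $1+t$ and $1-t$, repeating one corner if $n>4$. For $t=0$ the Steiner length is $1+\sqrt3$. For small $t\neq0$, the tree with two branch points and middle edge parallel to the longer sides has length
\[
(1+|t|)+\sqrt3\,(1-|t|)<1+\sqrt3 .
\]
Hence $F$ is not convex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:uc}]
Let $\tau,\tau'$ be the types of the two minimizers. At each terminal their edges correspond bijectively, with the same directions and weights. Since (Z1) fails, the weight of an edge determines its pair of sides. So $\tau$ and $\tau'$ have the same branches at every terminal.

Two terminals lie in a common piece if and only if they lie in the same branch at every other terminal. The sets $N_\sigma$ are the maximal sets of terminals which pairwise have this property. Hence the pieces of $\tau$ and $\tau'$ have the same leaf sets.

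Finally $f_i^\sigma=-w_eu(i,e)$, where $e$ is the edge at $i$ with $N_\sigma\setminus\{i\}\subset A(i,e)$. So corresponding pieces have the same forces. Lemma \ref{l:pieces} gives $\tau=\tau'$, and the minimizers coincide by Lemma \ref{l:analytic}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:baire}]
We use two facts from \cite{CMS}.
\begin{itemize}
\item The boundaries with a unique minimizer form a $G_\delta$ subset of $A_C$. This is shown in the proof of \cite[Lemma 2.2]{CMS}, using the stability of minimizers.
\item The finite atomic elements of $\bigcup_{\delta>0}A_{C-\delta}$ are dense in $A_C$ \cite[Lemma 3.1]{CMS}.
\end{itemize}
It is thus enough to prove density in both statements. The nearest point projection onto $K$ does not increase the $\alpha$-mass, so a minimizer in $K$ is a minimizer in $\R^d$.

(i) We replace $\R^d$ by the affine hull of $K$. If its dimension is at most one, each boundary has only one transport path. Otherwise take a nonzero $b_{m,x}\in A_{C-\delta}$. Its total variation and its least cost are continuous in $(m,x)$. By Theorem \ref{t:main}, an arbitrarily small change of $m$ and of $x\in K^n$ gives a boundary with a unique minimizer, and this boundary is still in $A_C$.

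(ii) For $\alpha>1-1/d$, the cost $\EE(\mu-\delta_o)$ is bounded uniformly in $\mu$, see \cite{Xia}. So, for $C$ large, $\mu\mapsto\mu-\delta_o$ embeds the compact space of probability measures on $K$ in $A_C$.

The finite atomic probability measures are dense. If $d=2$ we may also require that the vector $m=(m_1,\dots,m_{n-1},-1)$ lies outside $Z$, because $Z$ is a null cone. The set $NU(m)$ is null and invariant under simultaneous translations of all the points. So its slice $\{x_n=o\}$ is null too, and an arbitrarily small displacement of the atoms of $\mu$ inside $K$ makes the minimizer unique.
\end{proof}

\end{document}
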